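\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbf C}
\renewcommand{\TH}{\tilde H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\sW}{\mathsf W}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sD}{\mathsf D}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bla}{\boldsymbol\lambda}

\title{The new ``dinv'' in two alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Duane, Garsia and Zabrocki wrote $\langle\Delta_{h_j}\BC_{p_1}\cdots\BC_{p_k}1,e_n\rangle$ as a sum over two part parking functions, using a new statistic $ndinv$. This polynomial is one coefficient of the kernel, in two alphabets, of a Macdonald eigenoperator. We prove a positive $ndinv$ formula for the entire kernel, and we allow each part $p_i$ to be replaced by an arbitrary partition. The kernel is Schur positive in both alphabets. One specialization replaces $\Delta_{h_j}$ by any product of such operators. Another is a common extension of the compositional Shuffle theorem and the nested path expansion of $\nabla s_\lambda$. The proof rests on an identity for quantum minors and uses neither of these two theorems.
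\end{abstract}
\maketitle

\section{Introduction}

We will count lists of labelled paths, which we call \emph{ensembles}. An ensemble has $n$ \emph{strands}, numbered $1,\ldots,n$. Strand $i$ starts at a level $a_i\ge0$, rises by unit steps to a level $b_i$, and then falls by unit steps to a level $c_i\ge 0$. Either run may be empty. Every step carries a positive integer label, and the labels weakly increase along each run. A step of strand $i$ that starts from level $h$ has \emph{position} $(h,i)$, and positions are ordered lexicographically.

The steps are performed one at a time. First come all the rises, by increasing label, with ties broken by increasing position. Then come all the falls, by increasing label, with ties broken by decreasing position. A \emph{catch-up} is a step together with a pair $i<j$ such that strand $i$ is above strand $j$ just before the step, and level with it just after. For an ensemble $P$ we set
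\begin{equation}\label{weight}
\begin{gathered}
area(P)=a_1+\cdots+a_n,\qquad ndinv(P)=\#\{\text{catch-ups of }P\},\\
w(P)=t^{area(P)}q^{ndinv(P)}x^Py^P,
\end{gathered}
\end{equation}
where $x^P$ records the labels of the rises and $y^P$ those of the falls. For example, take
\begin{equation}\label{example}
\begin{bmatrix}a\\ b\\ c\end{bmatrix}=
\begin{bmatrix}0&1&1&0&1\\ 1&1&1&1&1\\ 1&1&0&1&0\end{bmatrix}
\end{equation}
with all labels equal to $1$. The rise of strand $4$ produces three catch-ups and the fall of strand $3$ produces one, so $w(P)=t^3q^4x_1^2y_1^2$. If the rise of strand $1$ is relabelled $2$, the weight becomes $t^3q^3x_1x_2y_1^2$.

For a composition $p=(p_1,\ldots,p_k)\models n$, let $\CN(p)$ be the family of ensembles with $c=(a_2,\ldots,a_n,0)$ in which $a_i=0$ exactly for $i=1,\ 1+p_1,\ \ldots,\ 1+p_1+\cdots+p_{k-1}$. Thus \eqref{example} lies in $\CN(3,2)$.

Haglund, Morse and Zabrocki \cite{HMZ} refined the Shuffle conjecture \cite{HHLRU} by means of the operators
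\begin{equation}\label{Cdef}
\BC_af[X]=(-1/q)^{a-1}\,f\Big[X-\frac{1-1/q}{z}\Big]\,\Omega[zX]\,\Big|_{z^a}.
\end{equation}
Building on Haglund's proof of the two part case \cite{Hag}, Duane, Garsia and Zabrocki \cite{DGZ} showed that
\begin{equation}\label{DGZ}
\big\langle\Delta_{h_j}\BC_{p_1}\cdots\BC_{p_k}1,\ e_n\big\rangle=\sum_{PF\in\mathcal{PF}_j(p)}t^{area(PF)}q^{ndinv(PF)}.
\end{equation}
Here $\mathcal{PF}_j(p)$ consists of the two part parking functions with $j$ small cars and $n$ big cars, with the biggest car in the corner cell, whose big cars have diagonal composition $p$. Their $ndinv$ is defined by a recursion. We will see in Proposition \ref{match} that these parking functions correspond, with both statistics preserved, to the members of $\CN(p)$ with $j$ rises and all labels equal to $1$.

Hicks and Kim \cite{HK} found an explicit formula for $ndinv$, and D'Adderio and Iraci \cite{DI} matched it with a $dinv$ on partially labelled Dyck paths. Zabrocki \cite{Z} interpreted the hook coefficients of $\Delta_{h_j}\nabla\BC_{p_1}\cdots\BC_{p_k}1$, which amounts to replacing $h_j$ by $h_je_d$ in \eqref{DGZ}. Meanwhile the compositional Shuffle conjecture was proved by Carlsson and Mellit \cite{CM}, and the compositional Delta conjecture by D'Adderio and Mellit \cite{DM}. Blasiak, Haiman, Morse, Pun and Seelinger proved the extended Delta conjecture \cite{B2} and the Loehr--Warrington formula for $\nabla s_\lambda$ \cite{LW,B3}.

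We extend \eqref{DGZ} in two directions at once. First, for a symmetric function $G$ we set
\begin{equation}\label{Kdef}
\CK_G[X,Y]=\Omega\Big[\frac{XY}{M}\Big]\sum_\nu(-1)^{|\nu|}\,\frac{\TH_\nu[-X]\,\TH_\nu[-Y]}{w_\nu}\,(\omega G)[1-MB_\nu].
\end{equation}
The notation is recalled in Section 2. This is the normalized kernel of the Macdonald eigenoperator with eigenvalues $(\omega G)[1-MB_\nu]$, and it determines all the matrix coefficients of that operator. For $G=\BC_{p_1}\cdots\BC_{p_k}1$, the left side of \eqref{DGZ} is the coefficient of $x_1^jy_1^j$ in $\CK_G$.

Second, we replace the parts of $p$ by partitions. Let $\lambda=(\alpha_1,\ldots,\alpha_d\,|\,\beta_1,\ldots,\beta_d)$ in Frobenius notation, and put
\begin{equation}\label{shat}
\hat s_\lambda=(-1)^{|\alpha|}q^{-\kappa(\lambda)}s_\lambda,\qquad
\kappa(\lambda)=\sum_{i=1}^d\big(i\alpha_i+(i-1)(\beta_i+1)\big).
\end{equation}
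The functions $\BC_{\mu_1}\BC_{\mu_2}\cdots1$, with $\mu$ a partition, are multiples of the Hall--Littlewood basis \cite{HMZ}. So there is a unique $\mathbb Q(q)$-linear combination $\BC_\lambda$ of the corresponding operators $\BC_{\mu_1}\BC_{\mu_2}\cdots$ such that $\BC_\lambda1=\hat s_\lambda$. For a one row shape, $\BC_{(a)}=\BC_a$.

Attach one strand to each cell of $\lambda$. List the strands by diagonals, from the end of the first row to the end of the first column. Within a diagonal, list them from the last Frobenius hook to the first. Impose the following conditions.
\begin{enumerate}
\item[(N1)] Along each hook, read from the end of its arm to the end of its leg, every strand starts at the level where the previous one ends. The first strand starts at $0$ and the last one ends at $0$.
\item[(N2)] No strand in an arm ends at level $0$.
\item[(N3)] At every moment, the levels of the strands of a diagonal strictly increase in the order of the list.
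\end{enumerate}
For a sequence $\bla=(\lambda^1,\ldots,\lambda^k)$ of nonempty partitions, concatenate the $k$ lists. Let $\CN(\bla)$ be the family of ensembles satisfying (N1)--(N3) within each $\lambda^i$. If $\lambda^i=(p_i)$ for all $i$, this is $\CN(p)$. Our main result is the following.

\begin{theorem}\label{main}
For every sequence $\bla$ of nonempty partitions and $G=\BC_{\lambda^1}\cdots\BC_{\lambda^k}1$,
\begin{equation}\label{maineq}
\CK_G[X,Y]=\sum_{P\in\CN(\bla)}t^{area(P)}q^{ndinv(P)}x^Py^P .
\end{equation}
\end{theorem}

\begin{theorem}\label{cons}
Let $G$ be as in Theorem \ref{main}, of degree $n$.
\begin{enumerate}
\item[a)] For every $\mu$, the polynomial $\langle\Delta_{h_\mu}G,e_n\rangle$ enumerates by $t^{area}q^{ndinv}$ the members of $\CN(\bla)$ that have $\mu_i$ rises labelled $i$ for each $i$, and all falls labelled $1$.
\item[b)] $\CK_G$ is an $\mathbb N[q,t]$-combination of the products $s_\mu[X]s_\nu[Y]$. In particular $\langle\Delta_{s_\mu}G,e_n\rangle\in\mathbb N[q,t]$ for every $\mu$.
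\item[c)] $\nabla G=\sum t^{area(P)}q^{ndinv(P)}x^P$. Here the sum is over the following variant of $\CN(\bla)$: the labels strictly increase along each rising run, ties between rises are broken by decreasing position, and every strand ends with exactly one fall, these falls being simultaneous.
\end{enumerate}
\end{theorem}

Identity \eqref{DGZ} is the case of a) in which $\mu$ and all the $\lambda^i$ have one row. For one row shapes, c) is the compositional Shuffle theorem, with $ndinv$ equal to the classical $dinv$ (Remark \ref{classical}). For $k=1$, c) expands $\nabla s_\lambda$ over nested paths, as in \cite{LW,B3}. The case $G=\BC_{p_1}\cdots\BC_{p_k}\hat s_\lambda$ contains both.

Several ingredients come from earlier work. The closest are the series identities of \cite{B1,B2,B3}, which expand shuffle algebra elements by a Cauchy identity for nonsymmetric Hall--Littlewood polynomials (see also \cite{MN}). We reprove the form of that identity which we need. For $G$ a single Schur function, we expect that a formula equivalent to \eqref{maineq} could also be extracted from \cite{B3}, although we have not seen it stated. Macdonald operators were realized as traces in lattice models in \cite{GZ,GG}. Kim and Oh \cite{KO} evaluate symmetric functions on a difference of two noncommuting alphabets to obtain an elementary proof of the Loehr--Warrington formula, and our map $\iota$ below is of the same kind. Moving the first strands to the end of the list is the device behind the recursion of \cite{DGZ}.

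Section 2 gathers the identities we need from Macdonald theory. Section 3 proves the basic identity, which takes place in an algebra of quantum matrices. Section 4 evaluates that identity on ensembles and proves the two theorems.

\section{Auxiliary identities for Macdonald polynomials}

We use the plethystic conventions of \cite{DGZ}. Thus $\Omega=\sum_{r\ge0}h_r$, and $\epsilon$ is the ordinary sign, so that $f[-\epsilon X]=\omega f[X]$. With $a,l,a',l'$ the arm, leg, coarm and coleg of a cell of $\mu$,
\begin{gather*}
M=(1-q)(1-t),\qquad B_\mu=\sum q^{a'}t^{l'},\qquad T_\mu=\prod q^{a'}t^{l'},\\
D_\mu=MB_\mu-1,\qquad w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1}).
\end{gather*}
The modified Macdonald polynomials satisfy $\nabla\TH_\mu=T_\mu\TH_\mu$ and $\Delta_f\TH_\mu=f[B_\mu]\TH_\mu$. We need the Cauchy formula, two evaluations, and reciprocity (see \cite[Section 2]{DGZ}):
\begin{gather}
\sum_\nu(-1)^{|\nu|}\frac{\TH_\nu[X]\TH_\nu[Y]}{w_\nu}=\Omega\Big[-\frac{XY}M\Big],\label{cauchy}\\
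\TH_\mu[1]=1,\qquad(-1)^{|\mu|}\TH_\mu[-1]=\langle\TH_\mu,e_{|\mu|}\rangle=T_\mu,\label{eval}\\
(-1)^{|\mu|}\TH_\mu[D_\nu]/T_\mu=(-1)^{|\nu|}\TH_\nu[D_\mu]/T_\nu.\label{recip}
\end{gather}
We also need the identity of Garsia, Haiman and Tesler \cite{GHT}, in the form
\begin{equation}\label{GHT}
\TH_\mu[X+1]=\Omega\Big[\frac XM\Big]\sum_\nu\frac{\TH_\nu[X]\,\TH_\nu[D_\mu]}{T_\nu w_\nu}.
\end{equation}

\begin{prop}\label{special}
If $G$ is homogeneous of degree $n$, then
\[
a)\quad\CK_G[X,1]=\sum_\mu s_\mu[X]\,\langle\Delta_{s_\mu}G,e_n\rangle,\qquad\quad
b)\quad\CK_G[-\epsilon X,-\epsilon]=(\nabla G)[X+1].
\]
\end{prop}

\begin{proof}
By linearity we may take $G=\TH_\mu$. Then $(\omega G)[-D_\nu]=(-1)^n\TH_\mu[D_\nu]$, and \eqref{recip} gives
\[
\CK_G[X,Y]=T_\mu\,\Omega\Big[\frac{XY}M\Big]\sum_\nu\frac{\TH_\nu[-X]\,\TH_\nu[-Y]\,\TH_\nu[D_\mu]}{T_\nu w_\nu}.
\]
At $Y=1$, \eqref{eval} and \eqref{cauchy} turn the sum into $\Omega[XD_\mu/M]$. The result is $T_\mu\Omega[XB_\mu]$, which is a). For b), substitute and compare with \eqref{GHT}.
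\end{proof}

Next we recall the vertex operator form of Macdonald's difference operators. Write $Z=z_1+\cdots+z_r$ and $\bar Z=z_1^{-1}+\cdots+z_r^{-1}$, and set
\[
\mathcal E_rf[X]=\frac1{r!}\,\CT_z\ \det\Big(\frac1{1-tz_i/z_j}\Big)_{i,j=1}^r\ \Omega[-ZX]\ f[X+M\bar Z].
\]
Here $\CT$ is the constant term, and the determinant is expanded in powers of $t$. Then
\begin{equation}\label{eigen}
\mathcal E_r\TH_\nu=\varepsilon_r(\nu)\,\TH_\nu,\qquad
\varepsilon_r(\nu)=e_r(q^{\nu_1},tq^{\nu_2},t^2q^{\nu_3},\ldots)=e_r\Big[\frac{1-MB_\nu}{1-t}\Big].
\end{equation}
This is due to Shiraishi \cite{Sh}; see also \cite{FHHSY}, and \cite{Ko} for the determinantal form. Those papers use the basis $P_\nu$. The translation is that $\TH_\nu[(1-1/t)X]$ is a multiple of $P_\nu[X;q,1/t]$.

For a function $\phi$ on partitions, let $\CK\{\phi\}$ be the right side of \eqref{Kdef} with $\phi(\nu)$ in place of $(\omega G)[1-MB_\nu]$.

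\begin{prop}\label{symbol}
Cut $\{1,\ldots,n\}$ into consecutive blocks of sizes $r_1,\ldots,r_m$, and let $Z=z_1+\cdots+z_n$. Then
\begin{equation}\label{symboleq}
\CK\{\varepsilon_{r_1}\cdots\varepsilon_{r_m}\}=\CT_z\ \Omega[XZ+Y\bar Z]\ \prod_{s=1}^m\frac1{r_s!}\det\Big(\frac1{1-tz_i/z_j}\Big)_{i,j\in\text{block }s}\ \prod\zeta(z_j/z_i).
\end{equation}
The last product is over the pairs $i<j$ in different blocks, and $\zeta(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}$ is expanded in powers of $x$.
\end{prop}

\begin{proof}
Apply $\mathcal E_{r_1}\cdots\mathcal E_{r_m}$ in the alphabet $X$ to \eqref{cauchy}. On the left use \eqref{eigen}. On the right, the shift $X\to X+M/z_i$ multiplies $\Omega[-XY/M]$ by $\Omega[-Y/z_i]$. It also multiplies each factor $\Omega[-z_jX]$ already present by $\Omega[-Mz_j/z_i]=\zeta(z_j/z_i)$. Now multiply by $\Omega[XY/M]$ and replace $X,Y$ by $-X,-Y$.
\end{proof}

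Finally put $E(u)=\sum_ru^re_r$. The substitution in \eqref{Cdef} multiplies $E(u)$ by $(1+u/(qz))/(1+u/z)$, and an extra factor $1/z$ in \eqref{Cdef} turns $\BC_a$ into $-q\BC_{a+1}$. Hence, as operators,
\begin{equation}\label{CE}
(\BC_a-qu\,\BC_{a+1})\,E(u)=E(u)\,(\BC_a-u\,\BC_{a+1}).
\end{equation}

\section{Proof of the basic identity}

Let $V$ be the vector space over $\mathbb Q(q)$ with basis $|a\rangle$, $a\in\mathbb Z$. The Hecke algebra of $S_n$ acts on $V^{\otimes n}$. Its generator $R_i$ acts on the factors $i$ and $i+1$ by
\begin{equation}\label{Rdef}
R|a,a\rangle=q|a,a\rangle,\quad R|a,b\rangle=|b,a\rangle,\quad R|b,a\rangle=q|a,b\rangle+(q-1)|b,a\rangle\qquad(a<b),
\end{equation}
and $(R_i-q)(R_i+1)=0$. Let $\CO$ be the algebra with generators $m_{ac}$ ($a,c\ge0$) and relations saying that the map
\[
\mathbf m\,|a_1,\ldots,a_n\rangle=\sum_{c_1,\ldots,c_n\ge0}m_{a_1c_1}\cdots m_{a_nc_n}\,|c_1,\ldots,c_n\rangle
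\]
commutes with the $R_i$ for $n=2$, and hence for all $n$. This is one of the quantum matrix algebras of \cite{AST}. It is graded by the length of a monomial and by the sum of its row indices. We allow infinite sums with finitely many terms in each bidegree.

For a set $I=\{i_1<\cdots<i_r\}$ let $v_I=\sum_{w\in S_r}(-1/q)^{\ell(w)}|i_{w(1)},\ldots,i_{w(r)}\rangle$. These vectors form a basis of the common $(-1)$-eigenspace of the $R_i$. Let $\theta_J$ be the linear form that takes the signed sum of the coefficients of the rearrangements of $J$. Then $\theta_JR_i=-\theta_J$. It follows that $\theta_J\mathbf m|a\rangle$ is an alternating function of the word $a$, and that $\mathbf mv_I$ is a combination of the $v_J$. Computing $\theta_J\mathbf mv_I$ from each of these facts, and cancelling $\sum_wq^{-\ell(w)}$, gives two expressions for the \emph{quantum minor}
\begin{equation}\label{minor}
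[I|J]=\sum_w(-1)^{\ell(w)}m_{i_1j_{w(1)}}\cdots m_{i_rj_{w(r)}}=\sum_w(-1/q)^{\ell(w)}m_{i_{w(1)}j_1}\cdots m_{i_{w(r)}j_r}.
\end{equation}
We put $[\emptyset|\emptyset]=1$, and $[I|J]=0$ if $|I|\ne|J|$. Define
\[
A_r=\sum_{|K|=r}[K|K],\quad A'_r=\sum_{|K|=r,\ 0\notin K}[K|K],\quad A(u)=\sum_r(-u)^rA_r,\quad A'(u)=\sum_r(-u)^rA'_r .
\]

Given $\lambda$, assign initial and final levels to its strands so that (N1) and (N2) hold and both kinds of levels strictly increase along each diagonal. Each diagonal then has a set $I$ of initial levels and a set $J$ of final levels. Multiply the minors $[I|J]$ in the order of the diagonals, and let $N_\lambda$ be the sum of these products over all assignments. Let $\iota$ be the $\mathbb Q(q)$-linear map from symmetric functions to $\CO$ defined by $\iota(\hat s_\lambda)=N_\lambda$. In particular $\iota(1)=1$. The basic identity is the following.

\begin{theorem}\label{basic}
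For every symmetric function $f$ over $\mathbb Q(q)$ and every nonempty partition $\lambda$,
\[
a)\quad\iota\big(E(u)f\big)=A'(u)\,\iota(f)\,A(u)^{-1},\qquad\quad b)\quad\iota(\BC_\lambda f)=N_\lambda\,\iota(f).
\]
\end{theorem}

We start from the Laplace expansions. Let $\inv(I,K)$ be the number of pairs $i>k$ with $i\in I$ and $k\in K$. Put $\sigma(I,K)=(-1)^{\inv(I,K)}$ and $\tau(I,K)=(-q)^{\inv(I,K)}$ if $I$ and $K$ are disjoint, and $\sigma=\tau=0$ otherwise. Evaluate $\theta_S\mathbf m$ on the word $I$ followed by $K$, and take the coefficient of the word $K$ followed by $L$ in $\mathbf mv_P$. Splitting the sums in \eqref{minor} gives
\begin{align*}
\sigma(I,K)\,[I\cup K|S]&=\sum_{S=J\sqcup K'}\sigma(J,K')\,[I|J]\,[K|K'],\\
\tau(L,K)\,[P|L\cup K]&=\sum_{P=J\sqcup K'}\tau(J,K')\,[K'|K]\,[J|L].
\end{align*}
(The second identity has been multiplied by $(-q)^{|K||L|}$.) Therefore, if $|S|-|I|=|P|-|L|=r$,
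\begin{equation}\label{exch}
\sum_{P=J\sqcup K}\sigma(I,K)\tau(J,K)\,[I\cup K|S]\,[J|L]=\sum_{S=J\sqcup K}\sigma(J,K)\tau(L,K)\,[I|J]\,[P|L\cup K],
\end{equation}
with $|K|=r$ on both sides. Indeed, both sides equal the sum of $\sigma(J,K)\tau(J',K')[I|J][K'|K][J'|L]$ over $S=J\sqcup K$ and $P=J'\sqcup K'$.

We now introduce matrices indexed by the finite subsets of $\mathbb N=\{0,1,2,\ldots\}$. Let
\[
\sW_{I,J}=[I|J],\qquad\Pi_{I,J}=\sum_K(-u)^{|K|}\sigma(I,K)\tau(J,K)\,[I\cup K|J\cup K],
\]
and let $\Pi'$ be the part of $\Pi$ with $0\notin K$. Let $\psi_{I,J}=\chi(J=I\sqcup\{0\})$, and let $\psi^*$ be its transpose. Then $\sQ=\psi\psi^*=1-\psi^*\psi$ is the projection onto the sets that avoid $0$. Let $\sD$ be diagonal with entries $q^{|I|}$. Note that $\psi^2=0$, $\sQ\psi=\psi$, $\psi\Pi=\psi\Pi'$ and $\Pi\psi^*=\Pi'\psi^*$.

\begin{prop}\label{local}
We have
\begin{align}
\Pi'&=\Pi+u\,\psi\Pi\psi^*\sD,\label{P0}\\
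\Pi\sW&=\sW\Pi,\qquad\Pi'\sQ\sW=\sW\sQ\Pi',\label{P1}\\
\Pi\psi^*\sW&=\sW\psi^*\Pi'+u\,\sW\sQ\Pi\psi^*\sD=\sW\psi^*\Pi+u\,\sW\Pi\psi^*\sD,\label{P2}\\
\Pi'\psi\sW&=\sW\psi\Pi'-u\,\psi\sW\sQ\Pi'\sD.\label{P3}
\end{align}
\end{prop}

\begin{proof}
Suppose $K=\{0\}\sqcup K'$. If $0\notin I$, then $\sigma(I,K)=(-1)^{|I|}\sigma(I\cup\{0\},K')$ and $\tau(I,K)=(-q)^{|I|}\tau(I\cup\{0\},K')$. If $0\in I$, both vanish. Applied to the terms of $\Pi$ with $0\in K$, this gives \eqref{P0}.

For the other identities, multiply \eqref{exch} by $(-u)^r$ and sum. Summing over all $P=S$ gives the first identity in \eqref{P1}. Summing over the $P=S$ that avoid $0$ gives the second.

Next sum over $S=P\sqcup\{0\}$. The left side gives $\Pi\psi^*\sW$. On the right, the terms with $0\in J$ give $\sW\psi^*\Pi'$. Those with $0\in K$ give $\sW\sQ\Pi\psi^*$ times $(-u)(-1)^{|L|+1}(-q)^{|L|}=uq^{|L|}$. This is the first equality in \eqref{P2}. The second follows from \eqref{P0} and $\psi^*\psi+\sQ=1$.

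Finally sum over $P=S\sqcup\{0\}$. The right side gives $\sW\psi\Pi'$. On the left, the terms with $0\in J$ give $\Pi'\psi\sW$. Those with $0\in K$ give $\psi\Pi'\sQ\sW$ times $(-u)(-1)^{|L|-1}(-q)^{|L|}=uq^{|L|}$. Together with \eqref{P1} this is \eqref{P3}.
\end{proof}

For weakly decreasing sequences of nonnegative integers, define row vectors $\xi_\alpha$ and column vectors $\eta_\beta$ as follows. Both $\xi_\emptyset$ and $\eta_\emptyset$ are the unit vector at the empty set, and
\[
\xi_{(\alpha,0)}=\xi_\alpha\psi,\qquad\xi_{\alpha+1}=\xi_\alpha\sW\sQ,\qquad\eta_{(\beta,0)}=\psi^*\eta_\beta,\qquad\eta_{\beta+1}=\sW\eta_\beta,
\]
where $\alpha+1$ means that $1$ is added to every part. These vectors vanish when a part is repeated, since $\psi^2=0$. In terms of (N1) and (N2), $\psi$ starts a hook at level $0$, $\psi^*$ ends one, and $\sQ$ keeps the arms away from level $0$. Thus
\begin{equation}\label{Nform}
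N_\lambda=\xi_\alpha\sW\eta_\beta\qquad\text{for }\lambda=(\alpha|\beta).
\end{equation}

\begin{prop}\label{sides}
For strictly decreasing $\alpha$ and $\beta$ of length $d$,
\begin{align}
A'(u)\,\xi_\alpha\sW&=\sum_{e\in\{0,1\}^d}\ \prod_i(-uq^i)^{e_i}\ \xi_{\alpha+e}\,\Pi',\label{left}\\
\Pi\,\eta_\beta&=\sum_\delta\ \prod_i(uq^{i-1})^{\delta_i-\beta_i}\ \sW\eta_\delta\,A(u),\label{right}
\end{align}
where $\delta$ runs over the sequences with $\delta_1\ge\beta_1>\delta_2\ge\beta_2>\cdots>\delta_d\ge\beta_d$.
\end{prop}

\begin{proof}
For $d=0$ the identities say that $\Pi'_{\emptyset,\emptyset}=A'(u)$ and $\Pi_{\emptyset,\emptyset}=A(u)$. Every strictly decreasing sequence is built from the empty one by the moves $\alpha\to\alpha+1$ and $\alpha\to(\alpha+1,0)$.

Assume \eqref{left} for $\alpha$. Multiplying it on the right by $\sQ\sW$ and using \eqref{P1} proves it for $\alpha+1$. Multiplying it instead by $\psi\sW$ proves it for $(\alpha+1,0)$, because \eqref{P3} gives, for $\gamma=\alpha+e$,
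\[
\xi_\gamma\Pi'\psi\sW=\big(\xi_{(\gamma+1,0)}-uq^{d+1}\xi_{(\gamma+1,1)}\big)\Pi'.
\]

For \eqref{right} we use induction on the power of $u$, and for a fixed power, on the number of moves. The move to $\beta+1$ is \eqref{P1}. For the other move, \eqref{P2} gives
\[
\Pi\,\eta_{(\beta+1,0)}=\sW\psi^*\,\Pi\eta_\beta+uq^d\,\sW\,\Pi\eta_{(\beta,0)}.
\]
By induction the first term supplies the required sequences with last part $0$, and the second supplies those with positive last part. If $\beta$ ends in $0$, the second term vanishes and there are no sequences of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
Let $\lambda=(\alpha|\beta)$ have $d$ hooks. By \eqref{Nform}, \eqref{left} and \eqref{P0},
\[
A'(u)N_\lambda=\sum_e\prod_i(-uq^i)^{e_i}\Big(\xi_{\alpha+e}\,\Pi\,\eta_\beta+uq^d\,\xi_{(\alpha+e,0)}\,\Pi\,\eta_{(\beta,0)}\Big).
\]
Apply \eqref{right} to both terms. We obtain the elements $N_\mu A(u)$, where $\mu$ is either $(\alpha+e\,|\,\delta)$ with $\delta$ interlacing $\beta$, or $(\alpha+e,0\,|\,\delta)$ with $\delta$ interlacing $(\beta,0)$. These are exactly the partitions for which $\mu/\lambda$ is a vertical strip. Comparing the coefficients with \eqref{shat}, we get
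\[
A'(u)\,N_\lambda\,A(u)^{-1}=\sum_\mu u^{|\mu/\lambda|}(-1)^{|e|}q^{\kappa(\mu)-\kappa(\lambda)}N_\mu .
\]
By the Pieri rule the right side is $\iota(E(u)\hat s_\lambda)$. This proves a).

For b), write $N_a=N_{(a)}=\xi_{(a-1)}\sW\eta_{(0)}$ and $\pi_a=\xi_{(a-1)}\Pi'\eta_{(0)}$. From \eqref{left}, and from the first equality in \eqref{P2} applied to $\eta_\emptyset$, we get
\[
A'(u)N_a=\pi_a-qu\,\pi_{a+1},\qquad N_aA'(u)=\pi_a-u\,\pi_{a+1}.
\]
Hence
\begin{equation}\label{NA}
(N_a-qu\,N_{a+1})\,A'(u)=A'(u)\,(N_a-u\,N_{a+1}).
\end{equation}
We claim that $\iota(\BC_af)=N_a\iota(f)$ for all $a\ge1$. This holds for $f=1$, since $\BC_a1=\hat s_{(a)}$. If it holds for $f$, then \eqref{CE}, part a) and \eqref{NA} give
\begin{align*}
\iota\big((\BC_a-qu\BC_{a+1})E(u)f\big)&=A'(u)(N_a-uN_{a+1})\,\iota(f)A(u)^{-1}\\
&=(N_a-quN_{a+1})\,\iota\big(E(u)f\big).
\end{align*}
Extracting the coefficient of $u^r$ proves the claim for $e_rf$, by induction on $r$. So the claim holds for all $f$. Since $\BC_\lambda$ is a polynomial in the $\BC_a$, it follows that $\iota(\BC_\lambda f)=\iota(\BC_\lambda1)\,\iota(f)=N_\lambda\iota(f)$.
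\end{proof}

\section{The enumeration by the new dinv}

We begin by turning steps into operators on $V^{\otimes n}$, in the manner of \cite{LLT,Lam}. The operators $U^\pm_{h,i}$ kill $|a\rangle$ unless $a_i=h$. In that case they replace $a_i$ by $h\pm1$ and multiply by $q$ to the number of catch-ups produced. This number is $\#\{j<i:a_j=h+1\}$ for $U^+_{h,i}$, and $\#\{j>i:a_j=h-1\}$ for $U^-_{h,i}$.

Let $h_r^+$ be the sum of all products of $r$ operators $U^+$ applied in increasing order of position. Let $e_r^+$ be the same sum with decreasing order. Define $h_r^-$ and $e_r^-$ from the $U^-$, with the two orders exchanged. Each $U^\pm_{h,i}$ has square zero, so the ordered products of the factors $1+xU$ and $1-xU$ telescope:
\begin{equation}\label{inverse}
\Big(\sum_r(-x)^re_r^\pm\Big)\Big(\sum_rx^rh_r^\pm\Big)=1.
\end{equation}

The Hecke algebra also acts on Laurent polynomials in $z_1,\ldots,z_n$, by
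\[
R_if=qf+\frac{z_i-qz_{i+1}}{z_i-z_{i+1}}\,(s_if-f).
\]
This operator commutes with multiplication by functions symmetric in $z_i,z_{i+1}$, and
\begin{equation}\label{Rmon}
R_1(z_1^az_2^b)=z_1^bz_2^a+(1-q)\sum_{a<c<b}z_1^cz_2^{a+b-c}\qquad(a<b).
\end{equation}
The space $V^{\otimes n}$ is a sum of modules induced from parabolic subalgebras, one for each weakly increasing $a$. So there is a unique Hecke-linear map $|a\rangle\mapsto\phi_a$ with $\phi_a=z^a$ for weakly increasing $a$. By \eqref{Rmon} and the quadratic relation, $\phi_a$ is $z^a$ plus monomials whose exponents lie between $\min a$ and $\max a$ and have a smaller sum of squares. So the map is bijective, and the $\phi_a$ with $a\ge0$ span the polynomials. We identify the two spaces.

\begin{prop}\label{mult}
The operators $e_r^+$, $h_r^+$, $e_r^-$, $h_r^-$ are multiplication by $e_r[Z]$, $h_r[Z]$, $e_r[\bar Z]$, $h_r[\bar Z]$ respectively.
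\end{prop}

\begin{proof}
In $e_r^\pm$ no strand moves twice. With $e\in\{0,1\}^n$ and $|e|=r$, the definitions give
\begin{equation}\label{er}
e_r^+|a\rangle=\sum_eq^{d(a,e)}|a+e\rangle,\qquad e_r^-|a\rangle=\sum_eq^{d(a,1-e)}|a-e\rangle,
\end{equation}
where $d(a,e)=\#\{i<j:\ a_i=a_j+1,\ e_i=0,\ e_j=1\}$. Hence $e_r^-=(e_n^+)^{-1}e_{n-r}^+$. In view of \eqref{inverse}, it is enough to treat $e_r^+$.

We first check that $e_r^+$ commutes with $R_i$. The contribution of a third strand to $d(a,e)$ depends only on the multiset $\{(a_i,e_i),(a_{i+1},e_{i+1})\}$. This multiset is determined by the unordered pairs of initial and of final levels of the strands $i,i+1$, and $R_i$ preserves those pairs. So we may take $n=2$, and only $r=1$ needs checking. Here
\[
e_1^+|a,b\rangle=|a+1,b\rangle+q^{\chi(a=b+1)}|a,b+1\rangle .
\]
For $b=a$ this is a $q$-eigenvector of $R$. For $b=a+1$, both $Re_1^+$ and $e_1^+R$ give $|a+2,a\rangle+q|a+1,a+1\rangle$. For $b>a+1$ the check is immediate. The case $b<a$ then follows from the quadratic relation.

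It remains to compare the two operators on weakly increasing $a$. There $d(a,e)=0$. Also $a+e$ is obtained from a weakly increasing word by exchanges $(h,h+1)\to(h+1,h)$ of adjacent letters, so $\phi_{a+e}=z^{a+e}$ by \eqref{Rmon}.
\end{proof}

Let $F$ be multiplication by $\Omega[XZ+Y\bar Z]$. By Proposition \ref{mult}, $F$ is obtained by applying $\sum_rx_k^rh_r^+$ for $k=1,2,\ldots$ and then $\sum_ry_k^rh_r^-$ for $k=1,2,\ldots$. So for $a,c\ge0$, the coefficient of $|c\rangle$ in $t^{|a|}F|a\rangle$ is the total weight \eqref{weight} of the ensembles from $a$ to $c$. Since $F$ commutes with the $R_i$, there is a well defined linear functional on $\CO$ with
\[
\wt(m_{a_1c_1}\cdots m_{a_nc_n})=\sum_{P\text{ from }a\text{ to }c}w(P).
\]
It extends to our infinite sums, with values that are power series in $t$. We need three properties of $\wt$.

\begin{prop}\label{LGV}
Write each of the sets $I_s$ and $J_s$ as an increasing word. Then $\wt([I_1|J_1]\cdots[I_m|J_m])$ is the total weight of the ensembles from $I_1\cdots I_m$ to $J_1\cdots J_m$ in which two strands of the same block are never at the same level.
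\end{prop}

\begin{proof}
Let $W$ be the span of the vectors $v_{I_1}\otimes\cdots\otimes v_{I_m}$, with the block sizes fixed. It is the common $(-1)$-eigenspace of the $R_i$ internal to the blocks, so it is stable under $e_r^\pm$ and $h_r^\pm$. The coordinates of a vector of $W$ are its coefficients on the words that strictly increase in each block. By the second formula in \eqref{minor}, we are computing a matrix coefficient of $F$ on $W$, times the appropriate power of $t$.

A word with a descent inside a block cannot become strictly increasing there by adding or subtracting a vector of zeros and ones. So the matrix of $e_r^\pm$ on $W$ is given by \eqref{er}, with the terms in which two strands of a block end at the same level omitted. Equivalently, it is $e_r^\pm$ built from modified operators $U^\pm$ that forbid a step onto a level occupied in the same block. The modified operators also satisfy \eqref{inverse}. So they give the matrix of $h_r^\pm$ on $W$ as well.
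\end{proof}

Call a monomial of $\CO$ \emph{balanced} if its row indices are a rearrangement of its column indices.

\begin{prop}\label{rotate}
If $g$ is a combination of balanced monomials, then $\wt(A'_r\,g)=t^r\wt(g\,A_r)$.
\end{prop}

\begin{proof}
Take an ensemble counted by a monomial of $A_r'$ times a monomial of $g$. Move its first $r$ strands to the end of the list and lower them by one. This is a bijection onto the ensembles counted by the corresponding monomial of $gA_r$. It lowers the area by $r$ and preserves the order in which the steps are performed.

Let $i$ be a moved strand and $j$ an unmoved one, with levels $\ell_i$ and $\ell_j$ in the original ensemble. Before the move, their catch-ups are the moments when the statement $\ell_i>\ell_j$ becomes false. After the move, they are the moments when it becomes true. The two counts differ by $\chi(a_i>a_j)-\chi(c_i>c_j)$. These differences sum to zero over all $i,j$, because both groups of strands are balanced.
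\end{proof}

\begin{prop}\label{trace}
$\wt(A_{r_1}\cdots A_{r_m})=\CK\{\varepsilon_{r_1}\cdots\varepsilon_{r_m}\}$.
\end{prop}

\begin{proof}
Let $n=r_1+\cdots+r_m$. Let $\pr$ be the projection that fixes $\phi_a$ for $a\ge0$ and kills the other $\phi_a$. We claim that
\begin{equation}\label{proj}
\begin{gathered}
(\pr f)(w)=\CT_z\,f(z)\,\rho(z)\,\Gamma(z,w),\\
\rho=\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i},\qquad\Gamma=\frac{\prod_{i<j}(1-qw_j/z_i)}{\prod_{i\le j}(1-w_j/z_i)},
\end{gathered}
\end{equation}
where all denominators are expanded as geometric series.

If $f$ is a polynomial, taking the constant term in $z_n$ sets $z_n=w_n$. The factors of $\rho$ and $\Gamma$ that contain $w_n$ then cancel. By induction on $n$, the right side of \eqref{proj} is $f(w)$.

Call a series \emph{negative} if each of its monomials has some negative exponent. As $\Gamma$ has no positive powers of the $z_i$, it remains to show that $\phi_a\rho$ is negative whenever $\min a<0$. For weakly increasing $a$ this is clear from the exponent of $z_1$. So it suffices to show that the space of $f$ with $f\rho$ negative is stable under each $R_i$.

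For $n=2$ and $a<b$, \eqref{Rmon} gives
\[
\phi_{(b,a)}\,\rho=z_1^bz_2^a-(1-q)\frac{z_1^az_2^b}{1-qz_2/z_1},
\]
which is negative if $a<0$. So for $n=2$ our space contains every $\phi_a$ with $\min a<0$. By the previous paragraphs it contains no nonzero polynomial. Hence it is the span of these $\phi_a$, and it is stable.

For general $n$, write $\rho=\rho_0\rho_1$, where $\rho_0$ is the factor for the pair $i,i+1$. Then $\rho_1$ is symmetric in $z_i,z_{i+1}$. Fix a monomial with nonnegative exponents in the other variables. Its coefficient $g$ in $f\rho_1$ is a Laurent polynomial in $z_i,z_{i+1}$, and $f\rho$ is negative exactly when $g\rho_0$ is negative for every such monomial. Since $f\mapsto g$ commutes with $R_i$, stability follows from the case $n=2$. This proves \eqref{proj}.

Let $\mathsf a$ be the product of the antisymmetrizing idempotents of the Hecke algebras of the blocks. It projects onto the space $W$ of Proposition \ref{LGV}. So $\wt(A_{r_1}\cdots A_{r_m})$ is the trace of $t^{\deg}\,\mathsf a\,\pr\,F$ on polynomials. Computing this trace in the monomial basis by \eqref{proj}, we get
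\begin{equation}\label{tr}
\wt(A_{r_1}\cdots A_{r_m})=\CT_z\ \Omega[XZ+Y\bar Z]\,\rho(z)\,(\mathsf a\Gamma)(z,tz),
\end{equation}
where $\mathsf a$ acts on the variables $w$.

Suppose first that there is a single block, of size $r$. Then $\mathsf a$ is ordinary antisymmetrization followed by multiplication by a constant times $\prod_{i<j}(z_i-qz_j)/(z_i-z_j)$. So the vectors $v_I$ are, up to scalars, a fixed function times the alternants $\det(z_k^{i})_{1\le k\le r,\,i\in I}$. A symmetric Laurent polynomial $g$ therefore acts on them as it does on alternants. Computing the trace in this basis and using the Cauchy--Binet formula gives
\begin{equation}\label{oneblock}
\CT_z\,g\,\rho\,(\mathsf a\Gamma)(z,tz)=\frac1{r!}\CT_z\,g\sum_{I\subset\mathbb N}t^{\sum I}\det(z_k^i)\det(z_k^{-i})=\frac1{r!}\CT_z\,g\det\Big(\frac1{1-tz_i/z_j}\Big).
\end{equation}

In general, the factors of $\Gamma$ that join different blocks have a product which is symmetric in the $w$'s of each block. So this product commutes with $\mathsf a$. At $w=tz$ it combines with the corresponding factors of $\rho$ to give $\prod\zeta(z_j/z_i)$. This is symmetric in each block, and the coefficient of each power of $q$ and $t$ in it is a Laurent polynomial. We may thus apply \eqref{oneblock} to each block in turn, and \eqref{tr} becomes \eqref{symboleq}.
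\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\wt(\iota(f))=\CK_f$ for every $f$. It suffices to take $f=E(u_1)\cdots E(u_m)$. By Theorem \ref{basic} a) and Proposition \ref{rotate},
\begin{align*}
\wt(\iota(f))&=\wt\big(A'(u_1)\cdots A'(u_m)\,A(u_m)^{-1}\cdots A(u_1)^{-1}\big)\\
&=\wt\big(A(u_m)^{-1}\cdots A(u_1)^{-1}\,A(tu_1)\cdots A(tu_m)\big).
\end{align*}
By Proposition \ref{trace} this is $\CK\{\phi\}$, where $\phi(\nu)$ is obtained by replacing each $A(u)$ by $\Omega[-u(1-MB_\nu)/(1-t)]$. Thus
\[
\phi(\nu)=\prod_i\Omega\big[u_i(1-MB_\nu)\big]=(\omega f)[1-MB_\nu],
\]
as required.

Now Theorem \ref{basic} b) gives $\iota(G)=N_{\lambda^1}\cdots N_{\lambda^k}$. By Proposition \ref{LGV}, the value of $\wt$ on this product is the right side of \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Part a) is the coefficient of $x^\mu$ in \eqref{maineq} at $Y=1$, by Proposition \ref{special} a).

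For b), fix the levels $a,b,c$. In each degree there are finitely many choices, since each hook starts at level $0$. The sum over the labels is a product of a factor for the rises and a factor for the falls. Let $m$ be the total number of diagonals, and represent a strand of the $s$-th diagonal at level $h$ by a bead at $mh+s$. A rise moves a bead $m$ places to a vacant place, so it adds an $m$-ribbon. The labelled rises from $a$ to $b$ are then the semistandard ribbon tableaux of a skew shape.

Each bead jumped over is either a catch-up or the creation of an inversion in the word of levels. So the number of catch-ups among the rises is half the total number of beads jumped, plus the constant $\frac12(\inv a-\inv b)$. The first factor is therefore a power of $q$ times an LLT polynomial in its spin form \cite{LLT}. Reversing time shows the same for the second. LLT polynomials are Schur positive \cite{LT,GH}, and b) follows, using Proposition \ref{special} a) for the last assertion.

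For c), note that replacing $x_k$ by $-\epsilon x_k$ in $F$ replaces $h_r^+$ by $e_r^+$ for the label $k$, and likewise for $y_k$. Proposition \ref{LGV} holds with the same proof. Do this for all the $x_k$ and for a single letter $y$, and take the terms of degree $n$. The falls then contribute $e_n^-$, which lowers every strand once with no catch-up. By Proposition \ref{special} b) the left side of \eqref{maineq} becomes $\nabla G$.
\end{proof}

It remains to justify the name of our statistic.

\begin{prop}\label{match}
There is a bijection, preserving $area$ and $ndinv$, from $\mathcal{PF}_j(p)$ to the set $\CN_j(p)$ of members of $\CN(p)$ with $j$ rises and all labels equal to $1$.
\end{prop}

\begin{proof}
The statistic of \cite[Section 4]{DGZ} is defined by a bijection from $\mathcal{PF}_j(p)$ onto the disjoint union of the families $\mathcal{PF}_{j-1}(p_2,\ldots,p_k,r)$ for $r\models p_1$, together with $\mathcal{PF}_j(p_2,\ldots,p_k)$ if $p_1=1$. In the first case $area$ drops by $p_1-1$ and $ndinv$ drops by $k-1$. In the second case neither changes. By induction on $n+j$ it suffices to give a bijection with the same properties for $\CN_j(p)$.

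A rise of strand $i$ from level $h$ catches up with the strands $l<i$ that have $a_l\le h+1\le b_l$. A fall of strand $i$ to level $h$ catches up with the strands $l>i$ that have $c_l\le h\le b_l$. Place the strands end to end, so that they form one path. For fixed $h$, the rising runs and the falling runs that contain level $h$ alternate, beginning with a rising run. Such a rising run goes above $h$ exactly when the next such falling run starts above $h$. So the total for the falls is unchanged if we count instead, for each rise of strand $i$ from level $h$, the strands $l>i$ with $a_l\le h\le b_l$.

Call $(h,l)$ a \emph{point} if $a_l\le h\le b_l$. We have shown that $ndinv$ is the sum, over the rises from $(h,i)$ to $(h+1,i)$, of the number of points strictly between these two in lexicographic order.

If $b_1=0$, then $p_1=1$, and we delete the first strand. This changes neither statistic. Otherwise we delete the point $(0,1)$, lower the first $p_1$ strands by one, and move them to the end. The lexicographic order is preserved. The deleted point was the smallest one, and its rise accounted for the $k-1$ other points at level $0$. So $ndinv$ drops by $k-1$ and $area$ drops by $p_1-1$. Both operations are reversible and have the required images.
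\end{proof}

For instance, \eqref{example} is the only member of $\CN_2(3,2)$. This agrees with the value $\langle\Delta_{h_2}\BC_3\BC_21,e_5\rangle=t^3q^4$ computed in \cite{DGZ}.

\begin{remark}\label{classical}
In Theorem \ref{cons} c) with one row shapes, the rises of strand $i$ form column $i$ of a labelled Dyck path, with the usual area and diagonal composition. Fix a rise of strand $j$ from level $h$, and a strand $i<j$. The number of catch-ups they produce equals the number of diagonal inversions between that car and column $i$, with two exceptions. It is one less if column $i$ passes through level $h+1$, from $h$ to $h+2$. It is one more if column $i$ is empty and at level $h+1$, in which case the path descends from $h+2$ to $h$. The path is at level $h$ when the chosen rise begins, so the two exceptions have occurred equally often. Hence $ndinv=dinv$.
\end{remark}

\begin{remark}
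Two questions are not settled here. Theorem \ref{main} gives no information on the signs of the Schur coefficients of $\Delta_{h_j}\nabla G$ beyond hook shapes. Also, \cite{DGZ} asks whether $ndinv$ extends to an alternate form of the Shuffle conjecture. Our statistic specializes both to their $ndinv$ and to the classical $dinv$, but on different families of ensembles. We do not obtain a statistic on parking functions with three or more kinds of cars that is compatible with the diagonal composition of the big cars.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AST} M. Artin, W. Schelter and J. Tate, \emph{Quantum deformations of $GL_n$}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{B1} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, \emph{A shuffle theorem for paths under any line}, Forum Math. Pi 11 (2023).
\bibitem{B2} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, \emph{A proof of the extended Delta conjecture}, Forum Math. Pi 11 (2023).
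\bibitem{B3} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. H. Seelinger, \emph{Dens, nests and the Loehr--Warrington conjecture}, arXiv:2112.07070.
\bibitem{CM} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).
\bibitem{DI} M. D'Adderio and A. Iraci, \emph{The new dinv is not so new}, arXiv:1903.02912.
\bibitem{DM} M. D'Adderio and A. Mellit, \emph{A proof of the compositional Delta conjecture}, arXiv:2011.11467.
\bibitem{DGZ} A. Duane, A. M. Garsia and M. Zabrocki, \emph{A new ``dinv'' arising from the two part case of the Shuffle Conjecture}, arXiv:1205.6128.
\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009).
\bibitem{GG} A. Garbali and A. Gunna, \emph{Shuffle algebras, lattice paths and Macdonald functions}, arXiv:2312.06138.
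\bibitem{GZ} A. Garbali and P. Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.
\bibitem{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999).
\bibitem{GH} I. Grojnowski and M. Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint (2007).
\bibitem{Hag} J. Haglund, \emph{A proof of the $q,t$-Schr\"oder conjecture}, Int. Math. Res. Not. (2004).
\bibitem{HHLRU} J. Haglund, M. Haiman, N. Loehr, J. B. Remmel and A. Ulyanov, \emph{A combinatorial formula for the character of the diagonal coinvariants}, Duke Math. J. 126 (2005).
\bibitem{HMZ} J. Haglund, J. Morse and M. Zabrocki, \emph{A compositional shuffle conjecture specifying touch points of the Dyck path}, Canad. J. Math. 64 (2012).
\bibitem{HK} A. Hicks and Y. Kim, \emph{An explicit formula for ndinv, a new statistic for two-shuffle parking functions}, J. Combin. Theory Ser. A 120 (2013).
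\bibitem{KO} D. Kim and J. Oh, \emph{Shuffle theorem for torus link homology}, arXiv:2602.06338.
\bibitem{Ko} S. Koshida, \emph{Free field approach to the Macdonald process}, J. Algebraic Combin. 54 (2021).
\bibitem{Lam} T. Lam, \emph{Ribbon Schur operators}, European J. Combin. 29 (2008).
\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997).
\bibitem{LT} B. Leclerc and J.-Y. Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. 28 (2000).
\bibitem{LW} N. A. Loehr and G. S. Warrington, \emph{Nested quantum Dyck paths and $\nabla(s_\lambda)$}, Int. Math. Res. Not. (2008).
\bibitem{MN} K. Mimachi and M. Noumi, \emph{A reproducing kernel for nonsymmetric Macdonald polynomials}, Duke Math. J. 91 (1998).
\bibitem{Sh} J. Shiraishi, \emph{A family of integral transformations and basic hypergeometric series}, Comm. Math. Phys. 263 (2006).
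\bibitem{Z} M. Zabrocki, \emph{A proof of the $4$-variable Catalan polynomial of the Delta conjecture}, arXiv:1609.03497.
\end{thebibliography}

\end{document}
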